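\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}

\begin{document}

\title[Few minimal right ideals]{An uncountable group with few minimal right ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite discrete group. Every member of the smallest ideal of $\beta G$ is generated by a thick part, which records its minimal left ideal, and a syndetic part, which records its position in that ideal. There are always $2^{2^{|G|}}$ minimal left ideals. Zelenyuk proved that there are also $2^{2^{|G|}}$ minimal right ideals when $G$ is abelian, while for arbitrary groups the known lower bound is $2^{\cc}$.

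We show that a ccc forcing of size $\aleph_1$ adds a group of cardinality $\aleph_1$ whose minimal ultrafilters have only $2^{\cc}$ syndetic parts, so that $\beta G$ has only $2^{\cc}$ minimal right ideals. Hence Zelenyuk's theorem cannot be extended to all groups in $\zfc$, and its extension to all groups of cardinality $\aleph_1$ is independent of $\zfc$.

If the Continuum Hypothesis holds, then the universal minimal flow of this uncountable group is homeomorphic to that of the integers.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are discrete, and $G$ always stands for an infinite one. We regard $\beta G$ as the space of ultrafilters on $G$. The group operation extends to $\beta G$ in such a way that $q\mapsto qp$ is continuous for each $p\in\beta G$ and $q\mapsto gq$ is continuous for each $g\in G$. The resulting semigroup has a smallest ideal $K(\beta G)$, whose members are the \emph{minimal ultrafilters}. We take the following facts from \cite{HS}.
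\begin{itemize}
\item The minimal left ideals partition $K(\beta G)$, and so do the minimal right ideals.
\item Each minimal left ideal meets each minimal right ideal in a group. These groups are the maximal subgroups of $K(\beta G)$.
\item Each minimal left ideal is compact and, with $G$ acting by left multiplication, is a copy of the universal minimal flow of $G$.
\end{itemize}

A set $B\subseteq G$ is \emph{syndetic} if $G=\bigcup_{f\in F}f^{-1}B$ for some finite $F$, and a set is \emph{thick} if it meets every syndetic set. Suppose that $p$ lies in the minimal left ideal $L$ and the minimal right ideal $R$, and let $E(R)$ be the set of idempotents in $R$. Brian and Hindman \cite[Theorems 2.1 and 2.7]{BH} proved the following.
\begin{itemize}
\item The sets of the form $pE(R)$ partition $K(\beta G)$. Both $pE(R)$ and its closure meet every minimal left ideal in exactly one point.
\item The filter $\bigcap L$ consists of thick sets, the filter $\bigcap pE(R)$ consists of syndetic sets, and together they generate $p$.
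\end{itemize}
We call these two filters the \emph{thick part} and the \emph{syndetic part} of $p$. They serve as coordinates on $K(\beta G)$, and this paper is about the number of values that the second coordinate takes.

The first coordinate is well understood. The semigroup $\beta G$ always has $2^{2^{|G|}}$ minimal left ideals; this goes back to Chou \cite{Chou}, and see also \cite[Section 6.3]{HS}. For minimal right ideals, the general bound is that of Baker and Milnes \cite{BM} (again see \cite[Section 6.3]{HS}): there are at least $2^{\cc}$ of them. This is the largest possible number when $G$ is countable. Zelenyuk \cite{Zel} proved that there are $2^{2^{|G|}}$ of them whenever $G$ is abelian. To our knowledge it has remained open whether the same is true of every infinite group.

We will show in Theorem~\ref{thm:main} that this cannot be proved in $\zfc$, and that for groups of cardinality $\aleph_1$ it cannot be refuted either. Without changing cardinal arithmetic, we add a group $G$ of cardinality $\aleph_1$ for which a minimal left ideal of $\beta G$ has at most $\cc$ clopen subsets. There are then only $2^{\cc}$ syndetic parts, and the bound of Baker and Milnes is attained.

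The same group bears on the topology of universal minimal flows. Balcar and B{\l}aszczyk \cite{BB} identified the universal minimal flow of $\mathbb Z$, as a space, with the Gleason cover of the Cantor cube of weight $\cc$. After work of Balcar and Fran\v{e}k \cite{BF} and of Turek, this was extended to all countably infinite groups by Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}. Under $\ch$, our uncountable group has this same space as its universal minimal flow (Corollary~\ref{cor:gleason}).

The minimality of $L$ turns the problem into one about syndetic sets. Two different clopen subsets of $L$ disagree on a syndetic set, that is, somewhere in every translate of a single finite window. If there were more than $\cc$ clopen sets, we would obtain $\aleph_1$ such windows spread along a chain of countable subgroups. We arrange that translates of these windows can be made to overlap in any pattern without short cycles. Overlapping them at random then lowers a nonnegative, entropy-like quantity by a fixed amount, as often as we please.

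Several of the tools are borrowed. The random hypergraphs of Section~\ref{sec:sparse} are pruned by the deletion method of Erd\H{o}s and Hajnal \cite{EH}, and the weights in Section~\ref{sec:count} are updated as in the multiplicative weights method \cite{LW}. Building a group of size $\aleph_1$ by small cancellation over malnormal amalgams is an idea of Shelah \cite{Shelah}. Our relations are given by graphs, as in Gromov's graphical small cancellation theory \cite{Gromov,Oll}.

\section{Syndetic parts and sparse hypergraphs}\label{sec:sparse}

Nothing in this section requires special assumptions on $G$. From now on $L$ is a minimal left ideal of $\beta G$, and $\BB$ is the Boolean algebra of clopen subsets of $L$. For $g\in G$ and $U\in\BB$ we write $g^{-1}U=\{p\in L: gp\in U\}$.

\begin{lemma}\label{lem:parts}
\begin{enumerate}
\item If $U\in\BB$ is nonempty, then $L=\bigcup_{f\in F}f^{-1}U$ for some finite $F\subseteq G$.
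\item The minimal ultrafilters on $G$ have exactly $|L|$ syndetic parts, and $|L|\le 2^{|\BB|}$. The number of minimal right ideals is at most $|L|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $p\in U$. There are $A$ in the thick part of $p$ and $B$ in its syndetic part such that $\overline{A}\cap\overline{B}\cap L\subseteq U$. Since $L\subseteq\overline A$, we have $\overline B\cap L\subseteq U$. Any finite $F$ with $G=\bigcup_{f\in F}f^{-1}B$ is then as required in (1).

Every syndetic part is the syndetic part of exactly one point of $L$, and a point of $L$ is determined by the members of $\BB$ containing it. The minimal right ideals are disjoint and each of them meets $L$. This proves (2).
\end{proof}

We next describe the patterns in which windows will be made to overlap. Write $[n]=\{1,\dots,n\}$. A \emph{shape} on $[r]$ is a sequence $\Pi=(\Pi_0,\dots,\Pi_l)$ of partitions of $[r]$, with $l\ge1$, such that $\Pi_0$ consists of singletons, each partition refines the next, and $\Pi_l=\{[r]\}$.

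Let $F$ be a nonempty finite set. By a \emph{hypergraph} on $[n]\times[d]\times F$ we mean a set $\E$ of $r$-tuples of points of this set, called \emph{edges}. The $i$th entry of an edge $e$ is written $(a_i(e),j_i(e),f_i(e))$. Given a shape $\Pi$, let $\approx_\gamma$ be the least equivalence relation on $[n]$ such that $a_i(e)\approx_\gamma a_{i'}(e)$ whenever $e\in\E$ and $i,i'$ lie in one cell of $\Pi_\gamma$. For $\gamma\in[l]$, let $\Theta_\gamma$ be the bipartite graph with sides
$$U_\gamma=[n]/{\approx_{\gamma-1}}\qquad\text{and}\qquad W_\gamma=\E\times\Pi_\gamma$$
which has one edge for each $(e,\sigma)\in\E\times\Pi_{\gamma-1}$. That edge joins the class containing the $a_i(e)$, $i\in\sigma$, to the vertex $(e,\pi)$ with $\sigma\subseteq\pi$. The components of $\Theta_\gamma$ correspond to the classes of $\approx_\gamma$.

Let us say that $\E$ is \emph{$\Pi$-sparse} if
\begin{itemize}
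\item the pairs $(a_i(e),j_i(e))$, for $e\in\E$ and $i\in[r]$, are all different, and
\item no $\Theta_\gamma$ has a cycle of length less than $120$, where two parallel edges count as a cycle.
\end{itemize}
If $\Pi_\gamma=\Pi_{\gamma-1}$, then $\Theta_\gamma$ is a forest and $\approx_\gamma$ equals $\approx_{\gamma-1}$. So repeating a partition does not affect sparseness, and we identify shapes that differ only by repetitions.

A tuple $(A_1,\dots,A_r)$ of subsets of $[n]\times[d]\times F$ is \emph{$c$-rich} if there are at least $cn$ numbers $a\in[n]$ for which every $A_i$ has at least $cd|F|$ points with first coordinate $a$. A hypergraph \emph{misses} the tuple if it has no edge in $A_1\times\dots\times A_r$.

\begin{lemma}\label{lem:random}
Given $r\geq 1$ and $c\in(0,1]$, there is $\delta>0$ such that for every shape $\Pi$ on $[r]$, every $d$ and every $F$, the following holds for arbitrarily large $n$. For any assignment of nonnegative weights to the $c$-rich tuples, there is a $\Pi$-sparse hypergraph on $[n]\times[d]\times F$ such that the tuples it misses carry at most $\exp(-\delta nd)$ times the total weight.
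\end{lemma}

\begin{proof}
Put $\theta=c^{2r}$, $\eps=\theta/(16r^2)$ and $\delta=\theta\eps/16$. Large integers $n_1,\dots,n_l$ will be chosen below. Let $n=n_1\cdots n_l$, $N=nd$ and $m=\lfloor\eps N\rfloor$. Identify $[n]$ with $[n_1]\times\dots\times[n_l]$, and call the last $l-\gamma$ coordinates of $a\in[n]$ its \emph{$\gamma$-tail}.

We define a random edge $e$. For each $\gamma\in[l]$ and each cell $\sigma\in\Pi_{\gamma-1}$, choose an element of $[n_\gamma]$ and use it as the $\gamma$th coordinate of $a_i(e)$ for every $i\in\sigma$. For each $i$, choose $(j_i(e),f_i(e))\in[d]\times F$. All choices are uniform and independent. Thus the $a_i(e)$ with $i$ in one cell of $\Pi_\gamma$ have a common $\gamma$-tail.

Let $I\subseteq[n]$ and $\pi\in\Pi_\gamma$, and condition on the $\gamma$-tail of $e$ at $\pi$. If $I$ contains a proportion $\rho$ of the numbers with this tail, then the probability that $a_i(e)\in I$ for all $i\in\pi$ is at least $\rho^{|\pi|}$. This is trivial for $\gamma=0$. In the inductive step, the cells $\sigma\subseteq\pi$ of $\Pi_{\gamma-1}$ behave independently, and by Jensen's inequality each succeeds with probability at least $\rho^{|\sigma|}$. Taking $\gamma=l$, we see that a random edge lies in $A_1\times\dots\times A_r$ with probability at least $\theta$ whenever $(A_1,\dots,A_r)$ is $c$-rich.

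Now take $m$ independent random edges. A \emph{$\gamma$-circuit} consists of distinct edges $e_1,\dots,e_k$, with $2\le k<60$, and cells $\sigma_s\ne\sigma_s'$ of $\Pi_{\gamma-1}$ for $s\in[k]$, subject to two conditions. The cells $\sigma_s$ and $\sigma_s'$ lie in a common cell of $\Pi_\gamma$, and the $(\gamma-1)$-tail of $e_s$ at $\sigma'_s$ equals that of $e_{s+1}$ at $\sigma_{s+1}$ (indices modulo $k$). Call an edge \emph{bad} if
\begin{enumerate}
\item[(a)] for some $\gamma$, two cells of $\Pi_{\gamma-1}$ received the same element of $[n_\gamma]$, or
\item[(b)] it shares a pair $(a,j)$ with another of the $m$ edges, or
\item[(c)] it occurs in a $\gamma$-circuit for some $\gamma$.
\end{enumerate}

The edges that are not bad form a $\Pi$-sparse hypergraph. The first requirement follows from (a) and (b). For the second, note that $\approx_\gamma$-equivalent numbers have the same $\gamma$-tail. So the vertices $(e,\pi)$ on a cycle of $\Theta_\gamma$ all have the same $\gamma$-tail. By (a), there are at least two of them and they come from different edges $e$. A cycle of length less than $120$ would therefore give a $\gamma$-circuit.

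An edge satisfies (a) with probability at most $r^2\sum_\gamma 1/n_\gamma$, and (b) with probability at most $r^2m/N\le\theta/16$. With $M=n_{\gamma+1}\cdots n_l$, the expected number of $\gamma$-circuits of length $k$ is at most
$$(r^2m)^kM^{1-k}n_\gamma^{-k}\le (r^2dn_1\cdots n_{\gamma-1})^k\,N/n_\gamma .$$
If $n_1,\dots,n_l$ are chosen in turn and sufficiently large, the expected number of bad edges is therefore at most $\theta m/8$. So with probability at least $3/4$ there are at most $\theta m/2$ bad edges.

By Chernoff's bound, for each $c$-rich tuple the probability that at most $\theta m/2$ of the edges lie in $A_1\times\dots\times A_r$ is at most $\exp(-\theta m/8)$. By Markov's inequality, with probability at least $1/2$ the tuples for which this happens carry at most $2\exp(-\theta m/8)$ times the total weight. For large $n$ this factor is at most $\exp(-\delta N)$. Take an outcome in both events and delete the bad edges.
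\end{proof}

\section{Counting the syndetic parts}\label{sec:count}

In this section we isolate a property of a chain of subgroups and derive from it the bound $|\BB|\le\cc$. A group with such a chain will be obtained in Section~\ref{sec:forcing}.

A tuple of group elements is \emph{separated over} a subgroup $H$ if its entries lie in distinct right cosets of $H$. Suppose that $G$ is uncountable and is the union of a continuous increasing chain $\langle G_\alpha:\alpha<\omega_1\rangle$ of countable subgroups. If $\vec k\in G^r$ is separated over $G_\alpha$, then for each $\beta\ge\alpha$ the right cosets of $G_\beta$ induce a partition of $[r]$. These partitions form a shape, which we call the shape of $\vec k$.

Let us say that the chain is \emph{flexible} if it has the following property. Suppose that
\begin{itemize}
\item $S\subseteq\omega_1$ is stationary and $F\subseteq G$ is finite and nonempty,
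\item for each $\alpha\in S$, the tuples $\vec k^\alpha\in G^r$ and $\vec t^{\,\alpha}\in G^d$ are separated over $G_\alpha$, and $\vec k^\alpha$ has shape $\Pi$, and
\item $\E$ is a $\Pi$-sparse hypergraph on $[n]\times[d]\times F$.
\end{itemize}
Then there are $\alpha_1<\dots<\alpha_n<\alpha$ in $S$, a tuple $\vec g\in G^n$ separated over $G_\alpha$, and elements $h_e\in G$ for $e\in\E$, such that
\begin{equation}\tag{$*$}
k^\alpha_i h_e=f\,t^{\alpha_a}_j g_a\qquad\text{whenever $(a,j,f)$ is the $i$th entry of $e$.}
\end{equation}

We will always intersect $S$ with a club first, so that the entries of $\vec t^{\,\beta}$ lie in $G_\alpha$ whenever $\beta<\alpha$ are in $S$. Then the \emph{combined tuple}
$$\vec t'=\big(t^{\alpha_a}_jg_a:(a,j)\in[n]\times[d]\big)$$
is separated over $G_{\alpha_1}$. By removing an initial segment of $S$, we can make $\alpha_1$ as large as we wish.

\begin{theorem}\label{thm:mixing}
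Assume the chain is flexible, and let $U_1,\dots,U_r\in\BB$ be nonempty. There is $\alpha<\omega_1$ such that $\bigcap_{i=1}^rk_i^{-1}U_i\ne\emptyset$ for every $\vec k\in G^r$ separated over $G_\alpha$.
\end{theorem}

\begin{proof}
Suppose not, and for each $\alpha$ pick a counterexample $\vec k^\alpha$ separated over $G_\alpha$. These have a common shape $\Pi$ on some stationary set $S$. By Lemma~\ref{lem:parts}, pick a finite $F$ such that $L=\bigcup_{f\in F}f^{-1}U_i$ for every $i$. Let $\delta$ be given by Lemma~\ref{lem:random} for $r$ and $c=1/|F|$.

The \emph{pattern} of $p\in L$ on $\vec t\in G^d$ is the tuple $(A_1,\dots,A_r)$, where
$$A_i=\{(j,f)\in[d]\times F: ft_jp\in U_i\}.$$
Let $\mathcal P(\vec t\,)$ be the set of all patterns on $\vec t$. Call a real number $\tau$ \emph{attained} if for every $\beta<\omega_1$ there are $d\ge1$ and $\vec t\in G^d$, separated over $G_\beta$, with $|\mathcal P(\vec t\,)|\le\exp(\tau d)$. Taking $d=1$ shows that $r|F|\log2$ is attained, and no negative number is. We get a contradiction by showing that if $\tau$ is attained, then so is $\tau-\delta$.

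For each $\alpha\in S$ pick a witness $\vec t^{\,\alpha}$ for $\tau$ that is separated over $G_\alpha$. Pass to a stationary subset on which the length $d$ and the set $\mathcal P=\mathcal P(\vec t^{\,\alpha})$ are constant. We regard a member of $\mathcal P^n$ as a tuple of subsets of $[n]\times[d]\times F$. It is $c$-rich by the choice of $F$. Giving each such tuple weight $1$, we obtain from Lemma~\ref{lem:random} a number $n$ and a $\Pi$-sparse $\E$ that misses at most $\exp(-\delta nd)|\mathcal P|^n$ members of $\mathcal P^n$.

Apply flexibility. The pattern of a point $p$ on the combined tuple $\vec t'$ is made up of the patterns of the points $g_ap$ on the tuples $\vec t^{\,\alpha_a}$, so it belongs to $\mathcal P^n$. It is missed by $\E$, since otherwise $(*)$ would give an edge $e$ with $k^\alpha_ih_ep\in U_i$ for all $i$. Hence $|\mathcal P(\vec t')|\le\exp((\tau-\delta)nd)$, as required.
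\end{proof}

The next proof follows the same plan. This time the windows do not exclude a fixed pattern. They only exclude agreement between two clopen sets, and so we must count patterns with weights.

\begin{theorem}\label{thm:count}
If the chain is flexible, then $|\BB|\le\cc$.
\end{theorem}

\begin{proof}
For $X\in\BB$ and a finite partial function $P$ from $G$ to $\{0,1\}$, let $[X,P]$ be the set of $p\in L$ such that $1_X(gp)=P(g)$ for all $g\in\operatorname{dom}P$. For countable $\bA\subseteq\BB$ and $\alpha<\omega_1$, let $T(X,\bA,\alpha)$ be the set of finite sequences $\langle(O_a,P_a)\rangle_{a=1}^n$, with $O_a\in\bA$ and $\operatorname{dom}P_a\subseteq G_\alpha$, such that
$$\bigcap_{a=1}^n g_a^{-1}\big(O_a\cap[X,P_a]\big)\ne\emptyset\quad\text{for every $\vec g\in G^n$ separated over $G_\alpha$.}$$
For fixed $\bA$ and $\alpha$, there are at most $\cc$ possibilities for $T(X,\bA,\alpha)$. Closing off in $\omega_1$ steps, we find a $G$-invariant subalgebra $\bC\subseteq\BB$ of size at most $\cc$ with this property: for every countable $\bA\subseteq\bC$, every $\alpha$ and every $Y\in\BB$, some $X\in\bC$ has $T(X,\bA,\alpha)=T(Y,\bA,\alpha)$. We will show that $\bC=\BB$. Suppose instead that $Y\in\BB\setminus\bC$.

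By recursion, let $\bA_\alpha$ be the algebra generated by $\{g^{-1}X_\xi:g\in G_\alpha,\ \xi<\alpha\}$, and pick $X_\alpha\in\bC$ with $T(X_\alpha,\bA_\alpha,\alpha)=T(Y,\bA_\alpha,\alpha)$. The algebra $\bA=\bigcup_\alpha\bA_\alpha$ is $G$-invariant and contains every $X_\alpha$. Consider the sequences $\langle(O_a,P_a)\rangle$ with $O_a\in\bA_\beta$, $\operatorname{dom}P_a\subseteq G_\beta$ and $O_a\cap[Y,P_a]\neq\emptyset$ for all $a$. For each $\beta$ there are countably many of them, so the ordinals given for them by Theorem~\ref{thm:mixing} are bounded. Hence for all $\alpha$ in a club of limit ordinals we have:
\begin{itemize}
\item[(I)] If $O_a\in\bA_\alpha$, $\operatorname{dom}P_a\subseteq G_\alpha$ and $O_a\cap[Y,P_a]\ne\emptyset$ for each $a\in[n]$, then $\bigcap_ag_a^{-1}(O_a\cap[X_\alpha,P_a])\ne\emptyset$ for every $\vec g$ separated over $G_\alpha$.
\end{itemize}

Since $X_\alpha\ne Y$, Lemma~\ref{lem:parts} gives a finite $D_\alpha$ with $L=\bigcup_{g\in D_\alpha}g^{-1}(X_\alpha\triangle Y)$. Choose a tuple $\vec k^\alpha$ separated over $G_\alpha$ and a finite $F_\alpha\subseteq G_\alpha$ such that $D_\alpha\subseteq\bigcup_iF_\alpha k^\alpha_i$. By Fodor's lemma, there is a stationary subset $S$ of our club on which $F_\alpha$ has a constant value $F$, and $\vec k^\alpha$ has constant length $r$ and constant shape $\Pi$. Let $Q=\{0,1\}^F$ and $s=|Q|$. For $X\in\BB$ and $p\in L$, let $\chi_X(p)\in Q$ be the function $f\mapsto 1_X(fp)$. Then:
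\begin{itemize}
\item[(II)] If $\alpha\in S$ and $p\in L$, then $\chi_{X_\alpha}(k^\alpha_ip)\ne\chi_Y(k^\alpha_ip)$ for some $i\in[r]$.
\end{itemize}

For nonempty $O\in\bA$ and $\vec t\in G^d$, let
$$\V(O,\vec t\,)=\big\{(\chi_Y(t_jp))_{j\in[d]}:p\in O\big\}\subseteq Q^d.$$
A \emph{weighting} is a tuple $q=(q_j)_{j\in[d]}$ of probability vectors on $Q$ with positive rational entries. For $y\in Q^d$ put $w_q(y)=\prod_j1/q_j(y_j)$, and for $\V\subseteq Q^d$ put $w_q(\V)=\sum_{y\in\V}w_q(y)$. This time call $\tau$ \emph{attained} if for every $\beta<\omega_1$ there are $d\ge1$, a tuple $\vec t\in G^d$ separated over $G_\beta$, a nonempty $O\in\bA$ and a weighting $q$ such that $w_q(\V(O,\vec t\,))\le\exp(\tau d)$. Taking $d=1$ and $q$ uniform shows that $2\log s$ is attained. No negative number is attained, because $w_q(y)\ge1$.

Let $c=1/(32s)$, let $\delta$ be given by Lemma~\ref{lem:random} for $r$ and $c$, and fix a positive rational $\eta\le\min\{\delta/4,1/2\}$. It suffices to show that if $\tau$ is attained, then so is $\tau-2c\eta$.

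For each $\alpha\in S$ pick witnesses $\vec t^{\,\alpha}$, $O_\alpha$, $q^\alpha$ for $\tau$, with $\vec t^{\,\alpha}$ separated over $G_\alpha$. Pass to a stationary subset on which $d$, $q=q^\alpha$ and $\V=\V(O_\alpha,\vec t^{\,\alpha})$ are constant. We may assume that $O_\beta\in\bA_\alpha$ whenever $\beta<\alpha$ are in this subset. There are two cases.

Suppose first that $\sum_jq_j(y_j)<d/(4s)$ for all $y\in\V$. Let $q'_j=\frac12(q_j+\frac1s)$. Two applications of the inequality of arithmetic and geometric means give, for $y\in\V$,
$$\frac{w_{q'}(y)}{w_q(y)}\le\prod_j\big(sq_j(y_j)\big)^{1/2}\le\Big(\frac sd\sum_jq_j(y_j)\Big)^{d/2}\le2^{-d}.$$
So $\tau-\log2$ is attained, and hence so is $\tau-2c\eta$.

Suppose now that some $x\in\V$ has $\sum_jq_j(x_j)\ge d/(4s)=8cd$. Take a large $n$ as in Lemma~\ref{lem:random}, with the one-element set $\{1\}\subseteq G$ as third factor, and put $N=nd$. For $y=(y_1,\dots,y_n)\in\V^n$ let
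$$w(y)=\prod_aw_q(y_a)\qquad\text{and}\qquad A(y)=\{(a,j):y_{a,j}=x_j\}.$$
Then $\sum_yw(y)\le\exp(\tau N)$. Call $y$ \emph{close} if $|A(y)|\ge2cN$. In that case the tuple $(A(y),\dots,A(y))$ is $c$-rich. Let each close $y$ contribute weight $w(y)$ to this tuple. The lemma gives a $\Pi$-sparse $\E$ such that the close $y$ whose tuple is missed by $\E$ have total weight at most $\exp((\tau-\delta)N)$.

Apply flexibility, let $\vec t'$ be the combined tuple, and let
$$O'=\bigcap_{a=1}^ng_a^{-1}\big\{p\in O_{\alpha_a}:\chi_{X_\alpha}(t^{\alpha_a}_jp)=x_j\text{ for all }j\in[d]\big\}.$$
Then $O'\in\bA$. Since $x\in\V$, each set in braces would be nonempty if $X_\alpha$ were replaced by $Y$. So $O'\neq\emptyset$ by (I).

Let $p\in O'$, and put $y_{a,j}=\chi_Y(t^{\alpha_a}_jg_ap)$. Since $g_ap\in O_{\alpha_a}$, we have $y\in\V^n$. Given $e\in\E$, apply (II) to the point $h_ep$ and use $(*)$. This gives an entry $(a,j,1)$ of $e$ with $y_{a,j}\ne x_j$. Thus every $y\in\V(O',\vec t')$ belongs to $\V^n$, and $\E$ misses $(A(y),\dots,A(y))$.

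Define a weighting $q'$ indexed by $[n]\times[d]$ by
$$q'_{a,j}(b)=\frac{q_j(b)}{1-\eta q_j(x_j)}\ \text{ for }b\ne x_j,\qquad q'_{a,j}(x_j)=\frac{(1-\eta)q_j(x_j)}{1-\eta q_j(x_j)}.$$
As $1/(1-\eta)\le\exp(2\eta)$, we have
$$w_{q'}(y)\le w(y)\exp\big({-8c\eta N}+2\eta|A(y)|\big).$$
So the members of $\V(O',\vec t')$ that are not close contribute at most $\exp((\tau-4c\eta)N)$ to $w_{q'}(\V(O',\vec t'))$. The close ones contribute at most $\exp((\tau-\delta+2\eta)N)$, which is no larger. For large $n$ the sum is at most $\exp((\tau-2c\eta)N)$, and so $\tau-2c\eta$ is attained.
\end{proof}

\begin{corollary}\label{cor:count}
Assume that $G$ has a flexible chain. Then $\beta G$ has exactly $2^{\cc}$ minimal right ideals, each minimal left ideal has exactly $2^{\cc}$ points, and the maximal subgroups of $K(\beta G)$ have at most $2^{\cc}$ elements.
\end{corollary}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:parts} and Theorem~\ref{thm:count}. The lower bounds follow from the theorem of Baker and Milnes.
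\end{proof}

Under $\ch$ we can identify the space $L$, by the method used for countable groups in \cite{BB,BF}. Recall that a subalgebra is \emph{regular} if its maximal antichains remain maximal in the larger algebra. We use the following case of the characterization of Cohen algebras \cite{Kop,BJZ}. Suppose that a Boolean algebra is the union of a continuous $\omega_1$-chain of countable regular subalgebras, and that no countable set is dense below any of its nonzero elements. Then it has the same completion as the free algebra on $\aleph_1$ generators.

\begin{corollary}\label{cor:gleason}
Assume $\ch$, and assume that $G$ has a flexible chain. Then $L$ is homeomorphic to the universal minimal flow of $\mathbb Z$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:count}, $\BB$ is the union of a continuous chain $\langle\BB_\alpha:\alpha<\omega_1\rangle$ of countable subalgebras. For $\alpha$ in a club, $\BB_\alpha$ is $G_\alpha$-invariant, and the conclusion of Theorem~\ref{thm:mixing} holds with this $\alpha$ for all nonempty members of $\BB_\alpha$. The $G$-invariant algebra $\mathbb D$ generated by $\BB_\alpha$ is then the free product of the algebras $k^{-1}\BB_\alpha$, one for each coset $G_\alpha k$. So $\BB_\alpha$ is regular in $\mathbb D$. A factor map between minimal flows sends nonempty open sets to sets with nonempty interior \cite[Section 2]{GTWZ}, so $\mathbb D$ is regular in $\BB$.

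Moreover, if $U,V\in\BB_\alpha$ are nonempty, $V\ne L$ and $k\notin G_\alpha$, then $U\cap k^{-1}V$ is nonempty and contains no nonempty member of $\BB_\alpha$. So no countable set is dense below $U$. Finally, $\BB$ is complete, because $L$ is a retract of $\beta G$. Hence $L$ is the Gleason cover of the Cantor cube of weight $\aleph_1=\cc$, and \cite{BB} applies.
\end{proof}

\section{Gluing two groups along a graph}

This section contains the group theory needed to make a chain flexible. A subgroup $C$ of $B$ is \emph{malnormal} if $C\cap b^{-1}Cb$ is trivial for all $b\in B\setminus C$. Malnormality is transitive. The lemma below is a graphical small cancellation theorem over an amalgam. We know of no reference for it in this form, so we give a proof.

\begin{lemma}\label{lem:glue}
Let $A$ and $B$ be groups with $A\cap B=C$, where $C$ is malnormal in $B$. Let $\Theta$ be a finite bipartite graph, with sides $U$ and $W$, that has no cycle of length less than $120$. Suppose that each edge $\eps$ has labels $a_\eps\in A$ and $b_\eps\in B$, and that
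\begin{enumerate}
\item[(i)] the labels $a_\eps$ at any one vertex of $U$ are separated over $C$, as are the labels $b_\eps$ at any one vertex of $W$, and
\item[(ii)] if $\eps_1\ne\eps_2$ meet at one vertex of $U$ and $\eps_3\ne\eps_4$ meet at another, then $Ca_{\eps_1}a_{\eps_2}^{-1}C\ne Ca_{\eps_3}a_{\eps_4}^{-1}C$.
\end{enumerate}
Let $P$ be obtained from $A*_CB$ by adding a generator $y_v$ for each vertex $v$, and the relation $a_\eps y_u=b_\eps y_w$ for each edge $\eps$ joining $u\in U$ to $w\in W$. Then
\begin{enumerate}
\item $A$ and $B$ embed in $P$, and their intersection there is $C$;
\item $A$ is malnormal in $P$;
\item $(y_u)_{u\in U}$ is separated over $A$, and $(y_w)_{w\in W}$ is separated over $B$;
\item if $w_1\ne w_2$ are vertices of $W$ in one component of $\Theta$, and $w_3,w_4$ are vertices of $W$ in another, then $By_{w_1}y_{w_2}^{-1}B\ne By_{w_3}y_{w_4}^{-1}B$.
\end{enumerate}
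\end{lemma}

\begin{proof}
Let $\Gamma=A*_CB$, and let $T$ be its Bass--Serre tree \cite{Serre}. The vertices of $T$ are the cosets $Ag$ and $Bg$, its edges are the cosets $Cg$, and $z\in\Gamma$ acts by right multiplication by $z^{-1}$. We write $[x,x']$ for the geodesic from $x$ to $x'$.

Let $\Omega$ be the graph on $(U\cup W)\times\Gamma$ in which $(u,g)$ is joined to $(w,h)$ whenever $a_\eps g=b_\eps h$ for an edge $\eps$ from $u$ to $w$. Then $\Omega$ covers $\Theta$, and $\Gamma$ acts simply transitively on each fibre, by the same rule as on $T$. Send $(u,g)$ to $Ag$, send $(w,h)$ to $Bh$, and send the edge between them to $Ca_\eps g$. This map $\Omega\to T$ is equivariant, and by (i) it is locally injective. So it embeds each component of $\Omega$ as a subtree of $T$. We call these components \emph{sheets}. Different sheets may overlap in $T$.

Let $R_Y$ be the stabilizer of the sheet $Y$, and let $N$ be the subgroup generated by all the $R_Y$. It is normal in $\Gamma$. If $1\neq z\in R_Y$ and $x$ is a vertex of $Y$, then $[x,zx]$ projects to a nontrivial closed path in $\Theta$ without backtracking. Hence $z$ translates a line in $Y$, its axis, through a distance of at least $120$.

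For each component $\Xi$ of $\Theta$, choose a sheet $Y_\Xi$ over it, and for each vertex $v$ of $\Xi$ choose $(v,t_v)\in Y_\Xi$. The relations of $P$ say exactly that $g^{-1}y_v$ is constant as $(v,g)$ ranges over a sheet. It follows that $P$ is the free product of $\Gamma/N$ with a free group on generators $\lambda_\Xi$, and that $y_v=t_v\lambda_\Xi$ for $v\in\Xi$.

\begin{claim}\label{cl:overlap}
If two sheets share two edges at a vertex $Ag$, then at that vertex they lie over the same member of $U$. Two sheets that share a path of length $5$ are equal.
\end{claim}

\begin{proof}[Proof of claim]
Two edges $Cg_1$ and $Cg_2$ determine the double coset $Cg_1g_2^{-1}C$, so the first assertion follows from (ii). A path of length $5$ has three consecutive interior vertices of types $A$, $B$, $A$. At the first and third of these, both sheets lie over the same vertices $u$ and $u'$. As $\Theta$ has no cycle of length $2$ or $4$, they lie over the same path $u,w,u'$, with edges $\eps\ne\eps'$. Let $(w,h)$ and $(w,h')$ be their middle vertices. Then $h'h^{-1}\in b_\eps^{-1}Cb_\eps\cap b_{\eps'}^{-1}Cb_{\eps'}$, which is trivial by (i) and malnormality. So the sheets have a common vertex in $\Omega$.
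\end{proof}

Let $z_0$ be either $1$ or an element of $\Gamma\setminus N$ that fixes a vertex of $T$. For $z\in z_0N$, let $\|z\|$ be the least $m$ such that $z$ is the product of an $N$-conjugate of $z_0$ and $m$ elements of $\bigcup_YR_Y$. This number is unchanged when $z$ is conjugated by a member of $N$.

\begin{claim}\label{cl:shorten}
If $\|z\|\ge1$ and $x$ is a vertex of $T$, then there are a sheet $Y$ containing at least $10$ edges of $[x,zx]$ and an element $\rho\in R_Y$ such that $\|\rho z\|<\|z\|$.
\end{claim}

\begin{proof}[Proof of claim]
Let $m=\|z\|$. Let $\Sigma$ be a disc with $m$ \emph{ordinary} holes and, if $z_0\ne1$, one further \emph{special} hole. A shortest expression for $z$ gives a homomorphism $\phi\colon\pi_1(\Sigma)\to\Gamma$ that sends the outer boundary loop to $z$ and standard loops around the holes to the factors. Conversely, any such surface and homomorphism, with $m'$ ordinary holes, gives an expression with $m'$ factors from $\bigcup_YR_Y$ for the image of its outer boundary. Here we use that the image of $\phi$ lies in $\langle z_0\rangle N$.

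Assign a sheet equivariantly to each lift of the boundary of an ordinary hole in the universal cover $\widetilde\Sigma$, so that the stabilizer of the lift maps into the stabilizer of its sheet. Since $T$ is contractible, there is a $\phi$-equivariant map $\widetilde\Sigma\to T$ that sends
\begin{itemize}
\item each lift of an ordinary hole homeomorphically onto the corresponding axis, which lies in its sheet,
\item each lift of the special hole to a vertex, and
\item the lift of the outer boundary loop at the base point onto $[x,zx]$.
\end{itemize}
Make this map transverse to the midpoints of the edges of $T$. The preimage of the midpoints projects to a finite family of disjoint arcs and circles in $\Sigma$. Keep only the arcs that have an end on an ordinary hole. Each such hole carries at least $120$ ends, so at least $60m$ arcs remain. None of them ends on the special hole. None is parallel to the boundary, because an axis passes through each midpoint only once.

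A planar surface with $k\ge3$ boundary components contains at most $3k-6$ disjoint, essential, pairwise non-isotopic arcs, and an annulus contains at most one. Our arcs therefore fall into at most $3m$ isotopy classes. So some $20$ of them run in parallel across a rectangle that has two opposite sides on $\partial\Sigma$. Lift this rectangle to $\widetilde\Sigma$. One of these sides lies on a lift of an ordinary hole, with sheet $Y$, say. The $20$ lifted arcs map to the midpoints of $20$ different edges on a line in $Y$.

Suppose that the opposite side also lies on an ordinary hole. The sheet of that lift contains the same $20$ edges, so it equals $Y$ by Claim~\ref{cl:overlap}. Let $\Sigma_0$ be a regular neighbourhood of the rectangle and the one or two holes that it touches. By equivariance, $\phi$ maps $\pi_1(\Sigma_0)$, suitably based, into $R_Y$. The outer boundary of $\Sigma_0$ encloses at least two holes, since the arcs are essential. It does not enclose the special hole, since its image lies in $N$. Regarding everything that it encloses as a single hole gives a shorter expression for $z$, which is impossible.

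So the opposite side lies on the outer boundary. Its lift is covered by two consecutive lifts of the outer boundary loop. After translating the rectangle and $Y$, we may assume that $10$ of the lifted arcs end on the lift at the base point. Thus $Y$ contains $10$ edges of $[x,zx]$. Cutting $\Sigma$ along one of these arcs gives a surface with $m-1$ ordinary holes, whose outer boundary maps to $\rho z$ for some $\rho\in R_Y$.
\end{proof}

Except in the proof of (2), we take $z_0=1$. By Claim~\ref{cl:shorten}, a nontrivial element of $N$ moves every vertex a distance of at least $10$. An element of $AB$ moves the vertex $B$ a distance of at most $2$. So $N\cap AB=\{1\}$, which gives (1).

To prove (2), it suffices to show that $A$ is malnormal in the free factor $\Gamma/N$. Suppose that $a,a'\in A\setminus\{1\}$ and $a'\in g^{-1}agN$. Apply Claim~\ref{cl:shorten} with $z_0=g^{-1}ag$, $z=a'$ and $x=A$. As $zx=x$, we get $\|z\|=0$, so $a'=h^{-1}ah$ for some $h\in gN$. Thus $a'$ fixes the vertices $A$ and $Ah$. If these were different, $a'$ would fix two edges at a vertex of type $B$, contrary to the malnormality of $C$ in $B$. So $h\in A$, as required.

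For (3), vertices in different components are separated because of the free generators $\lambda_\Xi$. For vertices in one component $\Xi$, put $Y=Y_\Xi$. It suffices to show that if $z\in N$ and both $x$ and $zx$ are vertices of $Y$, then $z\in R_Y$, for then $x$ and $zx$ lie over the same vertex of $\Theta$. If $z\ne1$, the sheet given by Claim~\ref{cl:shorten} equals $Y$, by Claim~\ref{cl:overlap}. So $\rho zx\in Y$, and we finish by induction on $\|z\|$.

For (4), let $w_1\ne w_2$ lie in $\Xi$, let $w_3,w_4$ lie in $\Xi'$, and suppose that the double cosets are equal. Then $t_{w_3}t_{w_4}^{-1}\in bt_{w_1}t_{w_2}^{-1}BN$ for some $b\in B$. Let $Y=Y_\Xi$, and let $Y'$ be the sheet through $(w_3,bt_{w_1})$. Both sheets contain the vertex $x=Bt_{w_1}$. Also $Y'$ contains $Bt_{w_4}t_{w_3}^{-1}bt_{w_1}$, which lies in the $N$-orbit of $Bt_{w_2}$. So we may choose a vertex $x'$ of $Y$ over $w_2$, and $z\in N$ with $zx'\in Y'$, such that $\|z\|$ is as small as possible.

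If $z\neq1$, apply Claim~\ref{cl:shorten} to $[x',zx']$. This path consists of a path in $Y$ followed by a path in $Y'$, so by Claim~\ref{cl:overlap} the sheet that we obtain is $Y$ or $Y'$. In the first case replace $(x',z)$ by $(\rho^{-1}x',z\rho)$, and in the second by $(x',\rho z)$. Either way $\|z\|$ decreases, a contradiction. Hence $z=1$, and both sheets contain $[x,x']$. Since $w_1\ne w_2$, this path has an interior vertex of type $A$. By Claim~\ref{cl:overlap}, $\Xi=\Xi'$.
\end{proof}

\section{An independence result}\label{sec:forcing}

We now add a group with a flexible chain, by forcing with finite presentations. Fix a symbol $x_{\xi,n}$ for each $(\xi,n)\in\omega_1\times\omega$, and call $\xi$ its \emph{level}. For a finite presentation $\bp$ whose generators are among these symbols, let $\Lambda^{\bp}$ be the group it presents. Let $\Lambda^{\bp}_\xi$ be the subgroup generated by the generators of level less than $\xi$. The poset $\PP$ consists of those $\bp$ for which every $\Lambda^{\bp}_\xi$ is malnormal in $\Lambda^{\bp}$. We put $\bq\le\bp$ if
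\begin{itemize}
\item $\bq$ includes the generators and relators of $\bp$,
\item the natural map $\Lambda^{\bp}\to\Lambda^{\bq}$ is injective, and
\item $\Lambda^{\bp}\cap\Lambda^{\bq}_\xi=\Lambda^{\bp}_\xi$ for every $\xi$.
\end{itemize}
Any condition can be extended by adding a free generator at a level above all of its own.

Let us say that a family $\langle\bp_\alpha:\alpha\in S\rangle$ of conditions is \emph{aligned} if, for some finite set $X$ and all $\alpha\in S$,
\begin{itemize}
\item the generators of $\bp_\alpha$ of level less than $\alpha$ are exactly the members of $X$, and the relations that they satisfy in $\Lambda^{\bp_\alpha}$ do not depend on $\alpha$;
\item $\bp_\alpha$ has a generator of level at least $\alpha$; and
\item if $\beta<\alpha$ is in $S$, then all generators of $\bp_\beta$ have level less than $\alpha$.
\end{itemize}
We write $H$ for the common subgroup generated by $X$. Up to renaming generators, there are only countably many finite presentations. So by Fodor's lemma, any family indexed by a stationary set becomes aligned after we extend its members and pass to a stationary subset.

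Take an aligned family, ordinals $\beta<\alpha$ in $S$, and a condition $\bq_0\le\bp_\beta$ whose generators all have level less than $\alpha$. Let $\xi_1<\dots<\xi_l$ be the levels at or above $\alpha$ that occur in $\bp_\alpha$. Put
$$A_0=\Lambda^{\bq_0},\qquad B_0=H,\qquad B_\gamma=\Lambda^{\bp_\alpha}_{\xi_\gamma+1}\quad(\gamma\in[l]).$$

\begin{lemma}\label{lem:stack}
Suppose that for each $\gamma\in[l]$, $A_\gamma$ is the group $P$ given by Lemma~\ref{lem:glue} for $(A,B,C)=(A_{\gamma-1},B_\gamma,B_{\gamma-1})$ and some labelled graph. Then there is a condition $\bq$ extending $\bq_0$ and $\bp_\alpha$ such that $\Lambda^{\bq}=A_l$ and $\Lambda^{\bq}_\alpha=A_0$. If all the graphs are empty, we may take $\bq$ to be the union of $\bq_0$ and $\bp_\alpha$.
\end{lemma}

\begin{proof}
The union of $\bq_0$ and $\bp_\alpha$ presents $A_0*_HB_l$. Name the generators added at step $\gamma$ by unused symbols of level $\xi_\gamma$, and add all the new generators and relations to this union. Since pushouts compose, the result $\bq$ presents $A_l$.

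Each subgroup $\Lambda^{\bq}_\xi$ is either $\Lambda^{\bq_0}_\xi$ or one of the $A_\gamma$. By Lemma~\ref{lem:glue}, $A_{\gamma-1}$ is malnormal in $A_\gamma$. So $\bq$ is a condition, and $\bq\le\bq_0$. The same lemma gives $B_\gamma\cap A_{\gamma-1}=B_{\gamma-1}$, and hence $B_l\cap A_\gamma=B_\gamma$ for $0\le\gamma\le l$. For $\xi\le\alpha$ it follows that
$$B_l\cap\Lambda^{\bq}_\xi=H\cap\Lambda^{\bq_0}_\xi=H\cap\Lambda^{\bp_\beta}_\xi=\Lambda^{\bp_\alpha}_\xi.$$
Thus $\bq\le\bp_\alpha$.
\end{proof}

\begin{theorem}\label{thm:forcing}
The poset $\PP$ is ccc and has size $\aleph_1$. It forces that there is a group of cardinality $\aleph_1$ with a flexible chain.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stack} with empty graphs, the union of finitely many members of an aligned family is a condition extending each of them. In particular, $\PP$ is ccc.

Let $G$ be the direct limit of the groups $\Lambda^{\bp}$, for $\bp$ in the generic filter. Let $G_\xi$ be the subgroup generated by the generators of level less than $\xi$. These subgroups are countable and form a continuous chain, and $\Lambda^{\bp}\cap G_\xi=\Lambda^{\bp}_\xi$ for $\bp$ in the filter. Free generators can be added at arbitrarily high levels, so $G$ is uncountable.

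Suppose that $\bp$ forces that $\dot S$, $F$, $\Pi$, $\E$ and the named tuples satisfy the hypotheses in the definition of flexibility. We may assume that $\bp$ decides $r$, $d$, $n$, $\Pi$, $F$ and $\E$, and that $F\subseteq\Lambda^{\bp}$. It suffices to find an extension of $\bp$ that forces the conclusion.

Let $S$ be the set of $\alpha$, above all levels of $\bp$, such that some $\bp_\alpha\le\bp$ forces $\alpha\in\dot S$. Then $S$ is stationary, because $\bp$ forces that $S$ contains a final segment of $\dot S$. Choose $\bp_\alpha$ so that it also decides $\vec k^\alpha$ and $\vec t^{\,\alpha}$ as tuples from $\Lambda^{\bp_\alpha}$. We may assume that the family is aligned. Then $F\subseteq H$, and all these tuples are separated over $H$.

Pick $\alpha_1<\dots<\alpha_n<\alpha$ in $S$. Let $\bq_0$ be the union of the conditions $\bp_{\alpha_a}$, and define $A_0$ and $B_0,\dots,B_l$ as before Lemma~\ref{lem:stack}. Write $k_i=k^\alpha_i$, and $k_\pi=k_{\min\pi}$ for nonempty $\pi\subseteq[r]$. Let $\Pi_\gamma$ be the partition of $[r]$ induced by the cosets $B_\gamma k_i$. Then $(\Pi_0,\dots,\Pi_l)$ is the shape $\Pi$, up to repetitions. So the graphs $\Theta_1,\dots,\Theta_l$ associated with $\E$ have no cycles of length less than $120$.

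We define $A_\gamma$ recursively by applying Lemma~\ref{lem:glue} to $\Theta_\gamma$, and we write $y^\gamma_v$ for the new generators. To begin, put
$$y^0_{(e,\{i\})}=f\,t^{\alpha_a}_j\in A_0,\qquad\text{where $(a,j,f)$ is the $i$th entry of $e$.}$$
If the edge $\eps=(e,\sigma)$ of $\Theta_\gamma$ ends at $(e,\pi)$, give it the labels
$$a_\eps=y^{\gamma-1}_{(e,\sigma)}\in A_{\gamma-1}\qquad\text{and}\qquad b_\eps=k_\sigma k_\pi^{-1}\in B_\gamma.$$

We check the hypotheses of the lemma. The labels $b_\eps$ at a vertex of $W_\gamma$ are separated over $B_{\gamma-1}$ by the definition of $\Pi_{\gamma-1}$. For $\gamma=1$, two different edges at the vertex $a\in[n]$ have different values of $j$, by sparseness. So $Ha_\eps a_{\eps'}^{-1}H\subseteq\Lambda^{\bp_{\alpha_a}}\setminus H$. The sets $\Lambda^{\bp_{\alpha_a}}\setminus H$ are pairwise disjoint in $A_0$, so (i) and (ii) hold. For $\gamma>1$, the edges at a vertex of $U_\gamma$ are precisely the members of $W_{\gamma-1}$ in the corresponding component of $\Theta_{\gamma-1}$. So (i) and (ii) follow from conclusions (3) and (4) at the preceding step.

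Let $\bq$ be given by Lemma~\ref{lem:stack}. For $a\in[n]$, let $u_\gamma(a)\in U_\gamma$ be the class of $a$, and put
$$g_a=y^1_{u_1(a)}\,y^2_{u_2(a)}\cdots y^l_{u_l(a)},\qquad h_e=k_1^{-1}y^l_{(e,[r])}.$$
Suppose that $(a,j,f)$ is the $i$th entry of $e$, and let $\pi_\gamma$ be the cell of $\Pi_\gamma$ containing $i$. The relations imposed at step $\gamma$ include
$$k_{\pi_{\gamma-1}}^{-1}\,y^{\gamma-1}_{(e,\pi_{\gamma-1})}\,y^\gamma_{u_\gamma(a)}=k_{\pi_\gamma}^{-1}\,y^\gamma_{(e,\pi_\gamma)}.$$
Using these for $\gamma=1,\dots,l$ gives $k_i^{-1}ft^{\alpha_a}_jg_a=h_e$, which is $(*)$.

Finally, let $a\ne a'$, and let $\gamma$ be largest such that $u_\gamma(a)\ne u_\gamma(a')$. Then
$$g_ag_{a'}^{-1}\in A_{\gamma-1}\,y^\gamma_{u_\gamma(a)}\big(y^\gamma_{u_\gamma(a')}\big)^{-1}A_{\gamma-1}.$$
By Lemma~\ref{lem:glue}(3), this double coset is disjoint from $A_{\gamma-1}$, and hence from $A_0=\Lambda^{\bq}_\alpha$. So $\bq$ forces that $\vec g$ is separated over $G_\alpha$. It also forces $\alpha_1,\dots,\alpha_n,\alpha\in\dot S$, and this completes the proof.
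\end{proof}

\begin{theorem}\label{thm:main}
The assertion that $\beta G$ has $2^{2^{|G|}}$ minimal right ideals for every group $G$ of cardinality $\aleph_1$ is independent of $\zfc$. More precisely:
\begin{enumerate}
\item If $2^{\cc}=2^{2^{\aleph_1}}$, and in particular if $2^{\aleph_0}=2^{\aleph_1}$, then the assertion holds.
\item If $2^{\cc}<2^{2^{\aleph_1}}$, and in particular if $\ch$ holds, then the assertion fails in a ccc extension with the same cardinal arithmetic.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from the theorem of Baker and Milnes, since $|\beta G|=2^{2^{\aleph_1}}$. A ccc poset of size $\aleph_1$ preserves cardinals and the value of $2^\kappa$ for every infinite $\kappa$. So (2) follows from Theorem~\ref{thm:forcing} and Corollary~\ref{cor:count}.
\end{proof}

For example, it is consistent with the Generalized Continuum Hypothesis that some group $G$ of cardinality $\aleph_1$ has $\aleph_3$ minimal left ideals in $\beta G$, but only $\aleph_2$ minimal right ideals. Two questions are not answered here. We do not know whether $\ch$ alone yields such a group, or whether $\zfc$ yields a group of some larger cardinality $\kappa$ for which $\beta G$ has fewer than $2^{2^\kappa}$ minimal right ideals.

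\end{document}
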